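\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\db}{\bar\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{The Global Relation and a Vanishing Lemma for the\\ Kadomtsev--Petviashvili II Equation on the Half-Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mantzavinos and Fokas expressed the solution of the KPII equation on the half-plane through a d-bar problem with a jump across the real axis. They assumed that a solution exists and that several linear integral equations are uniquely solvable. We remove these assumptions for real data of arbitrary size. We prove that the global relation, imposed at the final time only, is necessary and sufficient for the existence of a solution with given initial and boundary values. It implies that the equations for the spectral functions and the equation of the inverse problem are uniquely solvable, and that the d-bar formula yields the solution. It also determines the unknown boundary value uniquely. The vanishing lemma does not follow from the reality of the spectral functions alone; we obtain it from the maximum principle for the heat equation.
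\end{abstract}

\section{Introduction}

The Kadomtsev--Petviashvili II (KPII) equation
\begin{equation}\label{kp}
q_t+6qq_x+q_{xxx}+3\partial_x^{-1}q_{yy}=0
\end{equation}
is an integrable model for long water waves with weak transverse variation. We consider it in
\[
\Omega=\{x\in\R,\ y>0,\ 0<t<T\},
\]
where $T$ is arbitrary and finite.

On the whole plane, \eqref{kp} was reduced to a d-bar problem in \cite{ABF}, and this was justified for small data in \cite{W,FS}. For real data of any size the inverse problem is solvable by Vekua's theory, see \cite{GN,G}. Grinevich \cite{G} showed that the direct transform of a real, exponentially decaying potential is nonsingular, and Chen \cite{Ch} has recently used this to prove scattering for large data. Both works allow for spectral points at which the direct integral equation is not uniquely solvable.

In the unified transform \cite{F97}, the initial and boundary values of a solution are coupled by the global relation. For the nonlinear Schr\"odinger equation on the half-line this relation is also sufficient for the existence of a solution \cite{FIS}. The method was extended to two space dimensions in \cite{F09}, and to KPII in $\Omega$ by Mantzavinos and Fokas \cite{MF}. Special boundary conditions for KP were treated by dressing in \cite{GH}, and the fifth order KPII equation on the half-plane was solved locally in time, without using integrability, in \cite{EGT}.

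The main result of \cite{MF}, Proposition 3.5 there, is conditional. It assumes that a solution exists, that the global relation holds, and that the integral equations for the spectral functions and for the inverse problem have unique solutions. It concludes that the resulting formula satisfies \eqref{kp}. The vanishing lemma, the solvability of the equations for the spectral functions, and the removal of smallness are open problems 2, 3 and 6 of \cite[Section 4]{MF}. For real data of any size, in the classes specified below, we prove the following (Theorem \ref{main}).
\begin{itemize}
\item[(i)] \emph{A solution with the given initial, final and boundary values exists if and only if the global relation holds at $t=T$.}
\item[(ii)] \emph{In this case all the above integral equations are uniquely solvable, and the d-bar formula gives the solution, including its initial and boundary values.}
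\item[(iii)] \emph{Given the initial value and one boundary value, the global relation determines the other boundary value uniquely.}
\end{itemize}
In particular, the homogeneous solutions anticipated in \cite{MF} do not occur for such data.

The argument has four steps. The formalism is that of \cite{MF}; our contribution is its analysis.
\begin{enumerate}
\item \textit{The Lax pair.} For $q=u_x$ let
\begin{equation}\label{lax}
L=\partial_y-\partial_x^2-q,\qquad A=\partial_t+4\partial_x^3+6q\partial_x+3q_x+3u_y,\qquad P=\partial_x\partial_t+\partial_x^4+3\partial_y^2 .
\end{equation}
Then $[L,A]=Pu+6qq_x$, which is the left side of \eqref{kp}. We put $\theta(k)=ikx-k^2y+4ik^3t$, $L_k=e^{-\theta}Le^{\theta}$ and $A_k=e^{-\theta}Ae^{\theta}$, and we write $L_k^0$, $A_k^0$ when $u=0$.
\item \textit{The direct problem.} The logarithm of its Fredholm determinant is superharmonic in $k$. Hence the determinant is at least $1$, and there are no exceptional points.
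\item \textit{The global relation.} It states that the eigenfunctions are bounded for each fixed $k$. Logarithmic convexity in $t$ improves this to a uniform estimate as $k\to\infty$.
\item \textit{The inverse problem.} It is solvable on $\partial\Omega$ and near infinity. The $x$-derivative of its resolvent kernel is a product of solutions of the heat equation and of the adjoint equation. The maximum principle and a conservation law bound this product, so that a first singularity cannot appear inside $\Omega$.
\end{enumerate}

\paragraph{Notations and Assumptions}
\begin{itemize}
\item We write $k=k_R+ik_I$, $\db=\partial/\partial\bar k$, $\jb k=(1+|k|^2)^{1/2}$, $\C^\pm=\{\pm k_I\ge0\}$, and $dA$ for area measure. Also
\[
E=e^{\theta(-\bar k)-\theta(k)}=e^{-2ik_Rx+4ik_Rk_Iy-8ik_R(k_R^2-3k_I^2)t}.
\]
\item A hat denotes the Fourier transform in $x$, $\hat f(l)=\int e^{-ilx}f\,dx$. We put $H^m=H^m(\R_x)$ and $L^pH^m=L^p((0,\infty)_y;H^m)$. The space $Y^m$ consists of the continuous functions $[0,\infty)_y\to H^m$ which vanish at infinity, with the supremum norm. Statements involving $m$ or $\partial_x^j$ are meant for all integers $m,j\ge0$. Constants may depend on $m$, $j$, $T$ and the data.
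\item \emph{Data} are real functions $q_0=\partial_xu_0$, $q_T=\partial_xu_T$, $g=v_x$, $h=w_x$ such that
\[
u_0,\ \partial_yu_0,\ u_T,\ \partial_yu_T\in L^1H^m\cap L^2H^m,\qquad v,w\in C^1([0,T];H^m),\qquad \partial_x^{-1}w\in L^\infty(0,T;L^2).
\]
For a Schwartz function $q_0$ this amounts to the usual constraint $\int q_0\,dx=0$.
\item A \emph{solution} is a function $q=u_x$, where $u$ is real, $u,u_y\in L^\infty(0,T;L^2H^m)$, and $Pu+6qq_x=0$ in $\mathcal D'(\Omega)$. By the equation, $q_t$ is bounded in $H^{-1}_yH^m$, so $q$ is continuous from $[0,\infty)\times[0,T]$ to $H^m$ by interpolation. Also by the equation, $u$ is $C^1$ in $y\ge0$ with values in $H^{-1}(0,T;H^m)$. The solution \emph{attains the data} if
\[
q|_{t=0}=q_0,\qquad q|_{t=T}=q_T,\qquad q|_{y=0}=g,\qquad q_y|_{y=0}=h.
\]
\item A \emph{Volterra operator} is a Hilbert--Schmidt operator on $L^2(\R)$ whose kernel is supported in $\{|s|<|p|\}$, or in $\{|s|>|p|\}$. It is block triangular with arbitrarily small diagonal blocks, so its spectrum is $\{0\}$.
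\end{itemize}

\section{The linearised KP equation}

\subsection{Estimates for the integral representation}

The integral representation for the linearised equation consists of terms
\[
I[c]=\iint c(l,s)\,e^{ilx-\varepsilon lsy+i(l^3+3\varepsilon^2ls^2)t}\,dl\,ds,\qquad \varepsilon\in\{i,1\},
\]
where $c=0$ for $ls<0$ if $\varepsilon=1$. The exponential equals $E$ for $\varepsilon=i$, $(l,s)=(-2k_R,2k_I)$. It equals $e^{\theta(p)-\theta(k)}$, with $k,p$ real, for $\varepsilon=1$, $(l,s)=(p-k,p+k)$. Below, $L^4_{x,y}$ refers to the half-plane $y>0$.

\begin{prop}\label{lin}
(a) For compactly supported $c\in L^2$, and hence by density whenever the right side is finite,
\begin{equation}\label{HY}
\sup_t\|I[c]\|_{L^4_{x,y}}\le C\big\||l|^{-1/4}c\big\|_{L^{4/3}},\qquad
\sup_{y\ge0}\|I[c]\|_{L^2(\R\times(0,T))}\le C\big\|(1+|l|^{-1/2})c\big\|_{L^2}.
\end{equation}
(b) Let $f=\int_0^\infty c(s)e^{\pm isx-\Lambda(s)y}ds$, where $\Lambda(s)\ge\alpha s+\beta$ with $\alpha>0$, $\beta\ge0$. Then
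\begin{equation}\label{hardy}
\|f\|^4_{L^4_{x,y}}\le C\int_0^\infty\frac{(|c|*|c|)(s)^2}{\alpha s+\beta}\,ds\le \frac C\alpha\|c\|_{L^2}^4 .
\end{equation}
\end{prop}

\begin{proof}
(a) For fixed $t$, $I[c]$ is the Fourier transform in $l$, and the Fourier or Laplace transform in $\sigma=ls$, of a function of modulus $|c/l|$. These transforms map $L^1$ to $L^\infty$ and $L^2$ to $L^2$, hence $L^{4/3}$ to $L^4$. This is the first estimate. For the second, apply Plancherel's theorem in $x$. Then use the Cauchy--Schwarz inequality for $|s|\le1$, and Plancherel's theorem in $t$, with the variable $3ls^2$, for $s>1$ and for $s<-1$.

(b) The Fourier transform of $f^2$ at $\pm s$ is bounded by $2\pi(|c|*|c|)(s)e^{-(\alpha s+\beta)y}$. Moreover $(|c|*|c|)(s)^2\le s\,(|c|^2*|c|^2)(s)$.
\end{proof}

\subsection{The forced problem}

In this subsection $y$ ranges over $\R$, and $S(t)$ is the Fourier multiplier $e^{it(l^3-3\eta^2/l)}$, with $\eta$ dual to $y$. For real $U_0\in L^2_yH^m$ and $f\in L^\infty(0,T;L^2_yH^m)$, the function
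\begin{equation}\label{duh}
U(t)=S(t)U_0+\int_0^tS(t-\tau)f(\tau)\,d\tau
\end{equation}
satisfies $PU=f_x$ and the energy identity $\frac d{dt}\|U\|^2=2(U,f)$ in $L^2_yH^m$. We need two further facts.

First, $\partial_x^jU\in L^4(0,T;L^\infty(\R^2))$. This follows by integrating in $l$ the one-dimensional Strichartz estimate $\|e^{3it\partial_y^2/l}\varphi\|_{L^4_tL^\infty_y}\le C|l|^{1/4}\|\varphi\|_{L^2}$.

Second, if $d(t)$ is bounded and weakly continuous in $L^2+L^4$, with $Pd=0$ and $d(0)=0$, then $d=0$. Indeed, the Fourier transform of $d(t)$ vanishes for $l\ne0$. After testing in $y$, $d(t)$ is therefore a polynomial in $x$ belonging to $L^2+L^4$.

\begin{prop}\label{reg}
(a) Two solutions coincide if they have the same initial value and either the same $q|_{y=0}$ or the same $q_y|_{y=0}$.

(b) Let $q_0,h$ be as in the definition of data. Let $q$ be real and satisfy $Pq+3(q^2)_{xx}=0$ in $\Omega$, with
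\[
\partial_x^jq\in L^\infty(0,T;L^4_{x,y}),\qquad q\in C([0,T];L^4_{\rm loc})\cap C^1\big([0,\infty)_y;\mathcal D'(\R\times(0,T))\big).
\]
If $q|_{t=0}=q_0$ and $q_y|_{y=0}=h$, then $q$ is a solution.
\end{prop}

\begin{proof}
(a) Extend the difference $d=q-q'$ to $y<0$, as an odd function in the first case and as an even function in the second. Extend $q+q'$ evenly. Then $Pd=f_x$ on the plane, with $f=-3((q+q')d)_x$, so $d$ is given by \eqref{duh}. Hence $\frac d{dt}\|d\|_{L^2}^2=-3\iint(q+q')_xd^2$. Since $(q+q')_x$ is bounded, $d=0$.

(b) Extend $q$ and $u_0$ evenly, and put
\begin{equation}\label{lift}
B=w(x,t)e^{-|y|},\qquad f=-3q^2+B_t+B_{xxx}+3\partial_x^{-1}B\in L^\infty(0,T;L^2_yH^m).
\end{equation}
The normal derivative of $q+B_x$ vanishes at $y=0$, so $P(q+B_x)=f_{xx}$ on the plane. Define $U$ by \eqref{duh} with $U_0=u_0+B(0)$. The second fact above gives $q+B_x=U_x$. Thus $u=U-B$ satisfies $u_x=q$ and $Pu+6qq_x=0$ for $y>0$. By the first fact, $\partial_x^jq\in L^4(0,T;L^\infty)$.

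Let $\delta$ be the difference quotient in $y$ with step $\epsilon$. Then $\delta U$ has the form \eqref{duh}, with initial value bounded in $L^2_yH^m$ and with forcing
\[
\delta f=-3\big(q+q(\cdot,y+\epsilon,\cdot)\big)\partial_x\delta U+O(1)\quad\text{in } L^1(0,T;L_y^2H^m).
\]
The energy identity, an integration by parts in $x$ and Gronwall's inequality bound $\delta U$ in $L^\infty(0,T;L^2_yH^m)$, uniformly in $\epsilon$. Hence $u_y$ belongs to this space.
\end{proof}

\section{The KPII equation}

\subsection{The direct problem}

In this subsection $q=u_x$ is either $q_0$ or $q_T$, and $E$ is taken at $t=0$. Let $I_k=\{l\in\R: l(l+2k_R)<0\}$. Let $\Pi_k(y)$ be the multiplier $\mathbf 1_{\R\setminus I_k}(l)e^{-l(l+2k)y}$, and $\Pi_k=\Pi_k(0)$. Let $G_k$ be convolution with
\begin{equation}\label{green}
G_k(x,y)=\frac1{2\pi}\Big(\mathbf 1_{y>0}\int_\R-\int_{I_k}\Big)e^{ilx-l(l+2k)y}\,dl,
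\end{equation}
acting on functions extended by zero to $y<0$. It integrates the frequencies outside $I_k$ from $y=0$ and those in $I_k$ from $y=\infty$, so all exponentials have modulus at most $1$. Thus $G_k:L^1H^m\to Y^m$ has norm at most $1$. It is strongly continuous in $k$, as one sees on functions $f$ for which $\hat f$ has compact support avoiding $l=0,-2k_R$. If $\nu(y)$ is bounded and continuous in $L^2$ and $L^0_k\nu=f\in L^1L^2$, then
\begin{equation}\label{rep}
\nu=\Pi_k(y)\nu|_{y=0}+G_kf .
\end{equation}

\begin{prop}\label{direct}
(a) The operator $1-G_kq$ is invertible on $Y^m$ for every $k\in\C$, and its inverse is bounded uniformly in $k$. If $L_k\mu=0$ and $\mu-1$ is bounded and continuous in $L^2$, then $\mu-1\in Y^0$ and
\begin{equation}\label{heat}
\|\mu-1\|_{Y^m}\le C\big(\|\Pi_k(\mu-1)|_{y=0}\|_{H^m}+\jb k^{-1}\big).
\end{equation}
(b) The solution $\rho=\rho[q]$ of $\rho=1+G_k(q\rho)$ is continuous in $k$ with values in $1+Y^m$. It satisfies $\rho(-\bar k)=\overline{\rho(k)}$ and, in the sense of distributions in $k$,
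\begin{equation}\label{dbarrho}
\db\rho=bE\rho(-\bar k),\qquad b(k)=b[q](k)=-\frac{\sgn k_R}{2\pi}\int_0^\infty e^{-4ik_Rk_Iy}\,\widehat{q\rho}(-2k_R,y)\,dy .
\end{equation}
There is a function $a$ with $\jb s^ma(s)\in L^2(\R)$ such that
\begin{equation}\label{bbound}
|b(k)|\le a(k_R)\min\big(\jb{k_I}^{-1},\ |k_R|^{1/4}\jb{k_I}^{-3/4}\big).
\end{equation}
\end{prop}

\begin{proof}
Consider first an arbitrary real $q\in C_c^\infty(\R\times(0,\infty))$. Let $q_1=|q|^{1/2}$, $q_2=q_1\sgn q$ and $K_k=q_1G_kq_2$. By Plancherel's theorem,
\begin{equation}\label{Gbound}
\|G_k(\cdot,y)\|_{L^2}^2\le\int_\R e^{-2|y||p^2-k_R^2|}dp\le C\min\big(|y|^{-1/2},|k_Ry|^{-1}\big).
\end{equation}
Young's inequality in $x$ and the Hardy--Littlewood--Sobolev inequality in $y$ give $\|K_k\|_{HS}\le C\|q\|_{L^{4/3}L^2}$. Let $\Delta(k)=\det_2(1-K_k)$ be the regularised determinant. It has the following properties.
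\begin{itemize}
\item It is continuous on $\C$ and smooth for $k_R\ne0$, because the same is true of $k\mapsto G_k\in L^2_{\rm loc}(\R^2)$.
\item It is real, because $\overline{G_k}=G_{-\bar k}=\bar EG_k$ shows that the kernels $K_k$ and $\overline{K_k}$ are unitarily equivalent.
\item It equals $1$ for $k_R=0$, where $G_k$ vanishes for $y<0$ and $K_k$ is quasinilpotent.
\item It tends to $1$ at infinity, because $G_k\to0$ in $L^2_{\rm loc}$. For $|k_R|\to\infty$ this follows from \eqref{Gbound}. For bounded $k_R$ it follows from $G_k(x,y)=G_{k_R}(x-2k_Iy,y)$ and dominated convergence in $y$.
\end{itemize}

Suppose that $\Delta>0$ on $\C$, so that $\rho$ exists for all $k$. By \eqref{green}, $\db G_k=-(2\pi)^{-1}\sgn(k_R)E$. Hence $\db\rho=bE+G_k(q\,\db\rho)$. The unique solution of $f=E+G_k(qf)$ is $E\rho(-\bar k)=E\bar\rho$, and \eqref{dbarrho} follows. We next differentiate the determinant, a device used for the Schr\"odinger operator in \cite{GN}. Since $\db K_k$ has rank one,
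\[
\db\log\Delta=-\operatorname{tr}\big[((1-K_k)^{-1}-1)\db K_k\big]=\frac{\sgn k_R}{2\pi}\iint q(\bar\rho-1)\,dx\,dy .
\]
Using $\partial_k\bar\rho=\bar b\bar E\rho$, we obtain
\[
\partial_k\db\log\Delta=-|b|^2,\qquad k_R\neq0 .
\]
The minimum principle in the half-planes $\pm k_R>0$ gives $\Delta\ge1$.

Now replace $q$ by $sq$, $0\le s\le1$. The set of $s$ for which $\Delta>0$ on $\C$ is open and contains $0$. It is also closed, since $\Delta\ge1$ for all such $s$. Therefore $\Delta\ge1$ for $s=1$.

Carleman's inequality \cite[Theorem XI.6.27]{DS} states that
\[
|\det{}_2(1-K)|\,\|(1-K)^{-1}\|\le\exp\big(\tfrac12(1+\|K\|_{HS}^2)\big).
\]
Since $(1-G_kq)^{-1}=1+G_kq_2(1-K_k)^{-1}q_1$, the norm of this operator on $Y^0$ is bounded in terms of $\|q\|_{L^1L^\infty}$ and $\|q\|_{L^{4/3}L^2}$ only. By approximation, invertibility and the bound extend to $q_0$ and $q_T$. Difference quotients in $x$ give them on $Y^m$.

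Applying \eqref{rep} to $u$, we find
\[
2ik\,G_kq=G_k(u_y-q_x)-u+\Pi_k(y)u|_{y=0}.
\]
Thus $\|G_kq\|_{Y^m}\le C\jb k^{-1}$, and \eqref{rep} applied to $\mu-1$ yields \eqref{heat}.

The continuity of $\rho$ follows from the strong continuity of $G_k$. If real $q_n\in C_c^\infty$ tend to $q$ in $L^1H^2\cap L^{4/3}L^2$, then $\rho[q_n]-\rho\to0$ in $Y^1$ uniformly in $k$, and $b[q_n]\to b$ in $L^2_{\rm loc}$. This proves \eqref{dbarrho}.

Finally, write $q\rho=u_x+q(\rho-1)$. After an integration by parts in $y$, the first term contributes to $|b|$ at most
\[
\frac{C|k_R|}{1+|k_Rk_I|}\int_0^\infty(|\hat u|+|\hat u_y|)(-2k_R,y)\,dy .
\]
The second contributes at most $C_m\jb{k_R}^{-m}\jb k^{-1}$, since all $x$-derivatives of $q(\rho-1)$ are $O(\jb k^{-1})$ in $L^1$. Minkowski's inequality and $|s|^{-1/4}\in L^2_{\rm loc}$ give \eqref{bbound}.
\end{proof}

\subsection{The global relation}

Let $\Gamma$ be the boundary of the half-strip $\{y>0,\ 0<t<T\}$. The data define $L_k$ on the half-lines $t=0$ and $t=T$. They define $A_k$ on the segment $y=0$, with $g,w$ in place of $q,u_y$. The symbol of $A_k^0-\partial_t$ is $-i\omega$, where
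\[
\omega=4l(l^2+3kl+3k^2),\qquad \mathrm{Re}(-i\omega)=12k_I\,l(l+2k_R).
\]
Hence for $k\in\C^+$ a solution of $A_k(1+\nu)=0$ satisfies
\begin{equation}\label{energy}
\frac d{dt}\|\nu\|_{L^2}\le C_k\|\nu\|_{L^2}+C_k\big(\|g\|_{H^1}+\|w\|_{H^1}\big)\big(1+\|\nu\|_{L^2}\big),
\end{equation}
and there are similar estimates in $H^m$, locally uniform in $k$. The equation is therefore well posed in $1+H^m$, forward in time for $k\in\C^+$, and likewise backward for $k\in\C^-$.

For $k\in\C^+$ we define $\mu^+$ on $\R\times\Gamma$ as follows. We set $\mu^+=\rho[q_0]$ at $t=0$, continue along $y=0$ by $A_k\mu^+=0$, and then along $t=T$ by $L_k\mu^+=0$. For $k\in\C^-$ we set $\mu^-=\rho[q_T]$ at $t=T$ and continue along $\Gamma$ in the opposite direction. At each point of $\Gamma$ these functions are continuous in $k$ with values in $1+H^m$, and $\mu^\pm(-\bar k)=\overline{\mu^\pm(k)}$. The substitution $(x,t,k)\mapsto(-x,T-t,-k)$ exchanges the two constructions.

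We say that the data satisfy the \emph{global relation} if
\begin{equation}\label{GR}
\sup_{(y,t)\in\Gamma}\|\mu^\pm(\cdot,y,t,k)-1\|_{L^2}<\infty\qquad\text{for each } k\in\C^\pm .
\end{equation}

\begin{remark}
Condition \eqref{GR} is the global relation of \cite[Proposition 3.2]{MF} at $t=T$. More precisely, it holds if and only if $\mu=\mu^\pm$ is a bounded function for each $k$ and, for almost all $l\in I_k$,
\begin{equation}\label{GR2}
\int_0^\infty e^{l(l+2k)y}\widehat{q_0\mu}\big|_{t=0}dy-\int_0^Te^{-i\omega t}\widehat{F\mu}\big|_{y=0}dt
=e^{-i\omega T}\int_0^\infty e^{l(l+2k)y}\widehat{q_T\mu}\big|_{t=T}dy,
\end{equation}
where $F=-6g(\partial_x+ik)-3g_x-3w$. Indeed, \eqref{GR} implies boundedness by \eqref{heat}. For bounded $\mu$, the function $\nu=\mu-1$ is bounded in $L^2$ on a half-line exactly when $\hat\nu(l,0)=-\int_0^\infty e^{l(l+2k)y}\widehat{q\mu}\,dy$ on $I_k$. This holds on one half-line by construction, and $\hat\nu_t-i\omega\hat\nu=\widehat{F\mu}$ on $y=0$.
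\end{remark}

\begin{prop}[Necessity]\label{nec}
If a solution attains the data, then the global relation holds.
\end{prop}

\begin{proof}
It suffices to treat $k\in\C^+$. For each $t$, solve $L_k\mu=0$ with the potential $q(t)$, starting from $\mu^+$ at $y=0$. We claim that $A_k\mu=0$ in $\Omega$.

With $B$ and $f$ as in \eqref{lift}, the even function $U=u+B$ satisfies $PU=f_x$ on the plane, and $f_x$ is continuous in $(y,t)$ with values in $H^m$. Let $j_\epsilon$ be an even mollifier in $y$. For $y\ge0$ put $u^\epsilon=j_\epsilon*U-B$ and $q^\epsilon=u^\epsilon_x$. Then $u^\epsilon_y=w$ at $y=0$, and $q^\epsilon$ is Lipschitz in $t$. Moreover $q^\epsilon\to q$ and
\[
r^\epsilon:=Pu^\epsilon+6q^\epsilon q^\epsilon_x=j_\epsilon*f_x-f_x+6(q^\epsilon q^\epsilon_x-qq_x)\to0
\]
in $H^m$, locally uniformly in $(y,t)$. Define $L_k^\epsilon$, $A_k^\epsilon$, $\mu^\epsilon$ using $u^\epsilon$, with $\mu^\epsilon=\mu^+$ at $y=0$. Then $Z=A^\epsilon_k\mu^\epsilon$ solves the heat equation $L_k^\epsilon Z=r^\epsilon\mu^\epsilon$, and $Z|_{y=0}=(A_k^\epsilon-A_k)\mu^+\to0$. Hence $Z\to0$. Since $\mu^\epsilon\to\mu$ locally uniformly and $u^\epsilon_y\to u_y$ in $L^2$, the claim follows.

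Thus $\nu=\mu-1$ satisfies \eqref{energy} for almost every $y$, with $q,u_y$ in place of $g,w$. Choose such values $y_n\to\infty$ at which $q$ and $u_y$ tend to zero in $L^2(0,T;H^1)$. Since $\nu(y_n,0)\to0$, we get $\nu(y_n,T)\to0$ in $L^2$. At $t=T$, integrate the frequencies outside $I_k$ from a fixed $y_0$, and those in $I_k$ from $y_n$. With $L^2$ norms,
\[
\sup_{[y_0,y_n]}\|\nu\|\le\|\nu(y_0)\|+\|\nu(y_n)\|+\|q_T\|_{L^1L^2}+\sup_{[y_0,y_n]}\|\nu\|\int_{y_0}^\infty\|q_T\|_{L^\infty}dy .
\]
For large $y_0$ the last term can be absorbed, and \eqref{GR} follows.
\end{proof}

From now until the end of Section \ref{secinv} we assume the global relation, but not the existence of a solution.

\begin{prop}\label{large}
On $\Gamma$ we have $\|\mu^\pm-1\|_{H^m}\le C\jb k^{-1}$ for all $k\in\C^\pm$.
\end{prop}

\begin{proof}
By symmetry, \eqref{heat} and the energy estimates, it suffices to consider $\phi=\mu^+|_{y=0}$ for large $|k|$. All norms are in $H^m$. Put $\lambda=ik$. For $\tilde\phi=1+c_1/\lambda+c_2/\lambda^2$ we have
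\begin{equation}\label{expand}
A_k\tilde\phi=\lambda(12c_{1x}+6g)+(12c_{2x}+12c_{1xx}+6gc_1+3g_x+3w)+\text{negative powers of }\lambda .
\end{equation}
Let $w_1$ be the part of $w$ with frequencies $|l|\ge|k|^{-1}$, and choose
\[
c_1=-\tfrac12v,\qquad c_2=\tfrac14g+\tfrac18v^2-\tfrac14\partial_x^{-1}w_1 .
\]
The two displayed terms of \eqref{expand} add up to $3(w-w_1)=O(|k|^{-1})$. Also $c_2=O(1)$ and $\partial_tc_2=O(|k|)$, and the latter occurs only with the factor $\lambda^{-2}$. Hence both $A_k\tilde\phi$ and $\tilde\phi-1$ are $O(|k|^{-1})$.

We next remove the term $6gD$ from $A_k$, where $D=\partial_x+\lambda$. Since $\mathrm{Re}\,\lambda\le0$, we have $\|(D-\kappa)^{-1}\|\le\kappa^{-1}$ and $\|D(D-\kappa)^{-1}\|\le1$ for $\kappa>0$. Fix $\kappa$ so large that $V=1-\frac12v(D-\kappa)^{-1}$ satisfies $\|V-1\|\le\frac12$. The operator $D(V-1)$ is bounded uniformly in $k$. So is
\[
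A_kV-VA_k^0=-\tfrac12(v_t+12gD^2+12g_xD+4g_{xx})(D-\kappa)^{-1}+(6gD+3g_x+3w)V,
\]
because the terms $6gD$ cancel. Put $n=V^{-1}(\phi-\tilde\phi)$, which is smooth in $x$, and $N=(\|n\|^2+|k|^{-2})^{1/2}$. Then
\begin{equation}\label{neq}
\|A_k^0n\|\le CN,\qquad N(0)\le C|k|^{-1}.
\end{equation}

We use logarithmic convexity as in \cite{AN}. Remove the imaginary part of $-i\omega$ by a unitary multiplier, and append to $n$ the constant component $|k|^{-1}$. This gives a vector $\mathbf n$ of norm $N$ with $\mathbf n'=\mathcal S\mathbf n+\mathbf r$, where $\mathcal S$ is symmetric and independent of $t$, and $\|\mathbf r\|\le CN$. For $\sigma=(\mathcal S\mathbf n,\mathbf n)/N^2$ we have
\[
(\log N)'=\sigma+O(1),\qquad \sigma'=\frac2{N^2}\Big(\|(\mathcal S-\sigma)\mathbf n\|^2+\mathrm{Re}\big((\mathcal S-\sigma)\mathbf n,\mathbf r\big)\Big)\ge-C .
\]
So $\log N$ differs from a convex function by a bounded amount, and
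\begin{equation}\label{convex}
N(t)\le CN(0)^{1-t/T}N(T)^{t/T}.
\end{equation}

By the global relation, \eqref{heat} applies at $t=T$. Outside $I_k$ we have $|l+k|\ge|k|$, so $\|\Pi_k(V-1)\|\le C|k|^{-1}$. Hence, for large $|k|$,
\[
N(T)\le C\big(\|\Pi_kn(T)\|+|k|^{-1}\big)\le C|k|^{-1}+C\int_0^TN\,dt .
\]
The last step uses \eqref{neq} and the fact that the free evolution is contractive outside $I_k$. By \eqref{convex}, the number $\xi=|k|N(T)\ge1$ satisfies $\xi\le C+C\int_0^1\xi^s\,ds$. The integral is at most $\xi/\log\xi$, so $\xi$ is bounded independently of $k$. Now \eqref{convex} gives $N(t)\le C|k|^{-1}$.
\end{proof}

\subsection{The spectral functions}\label{secspec}

The spectral functions of \cite[Section 3.4]{MF} are defined from $q_0,g,h$ alone, by the following steps.
\begin{enumerate}
\item For $k\in\C^+$, find $\rho^+\in1+Y^0$ with $\rho^+=1+G_k(q_0\rho^+)$.
\item For $k\in\C^-$, find $\rho^-\in1+Y^0$ and $\phi^-\in1+C([0,T];H^1)$ such that
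\[
L_k\rho^-=0\ \ (t=0),\qquad A_k\phi^-=0\ \ (y=0),\qquad \rho^-|_{y=0}=\phi^-|_{t=0},\qquad \Pi_k(\phi^--1)|_{t=T}=0 .
\]
By \eqref{rep} and Duhamel's formula, this is the coupled system of integral equations in \cite{MF}.
\item For $\pm k_I>0$, put
\[
\gamma(k)=-\frac{\sgn k_R}{2\pi}\Big[\int_0^\infty e^{l(l+2k)y}\widehat{q_0\rho^\pm}\,dy-\mathbf 1_{k_I<0}\int_0^Te^{-i\omega t}\widehat{F\phi^-}\,dt\Big]_{l=-2k_R}.
\]
\item For real $k,s$, let $r^\pm(k,s)=-\frac1{2\pi}\big(\rho^\pm(\cdot,0,k)-1\big)^{\wedge}(s-k)$. Find $\chi(k,\cdot)\in L^2(\{|s|>|k|\})$ with
\begin{equation}\label{volt}
\chi(k,s)-\int_{|p|>|s|}\chi(k,p)\,r^+(p,s)\,dp=r^-(k,s),\qquad |s|>|k|,
\end{equation}
and put $\chi(k,s)=0$ for $|s|<|k|$.
\end{enumerate}
For $k\le0$ and $s=-k-\lambda$, \eqref{volt} is the system for $\chi_{1,2}(k,\lambda)$ in \cite[Proposition 3.4]{MF}, apart from a misprinted argument of $r_1$. Here we read $\breve\mu^+$ as $\mu^+$ at the real point $s$. For $k\ge0$ the signs and limits printed there differ from \eqref{volt}; we use \eqref{volt}, which is derived below.

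\begin{prop}[The d-bar derivative and the jump]\label{spec}
The equations of steps 1, 2 and 4 have unique solutions. The function $\gamma$ satisfies \eqref{bbound}, and
\begin{equation}\label{chibound}
\|\jb{p-k}^m\chi(k,p)\|_{L^2_p}\le C\jb k^{-1},\qquad \gamma(-\bar k)=-\overline{\gamma(k)},\qquad \chi(-k,-p)=\overline{\chi(k,p)} .
\end{equation}
At every point of $\R\times\Gamma$,
\begin{align}
\db\mu^\pm(k)&=\gamma(k)E\,\mu^\pm(-\bar k),&&\pm k_I>0,\label{dbar}\\
\mu^+(k)-\mu^-(k)&=\int_\R\chi(k,p)e^{\theta(p)-\theta(k)}\mu^+(p)\,dp,&&\text{a.e. }k\in\R.\label{jump}
\end{align}
\end{prop}

\begin{proof}
For $\pm\sigma\ge0$ and $(y,t)\in\Gamma$, define operators from $L^2(\R_p)$ to $L^2(\R_x)$ by
\[
W^\pm_\sigma(y,t)f=\int e^{ipx}\mu^\pm(x,y,t,p+i\sigma)f(p)\,dp,\qquad \mathcal Ff=\int e^{ipx}f(p)\,dp .
\]
By Proposition \ref{large}, $W^\pm_\sigma-\mathcal F$ is Hilbert--Schmidt. Its Hilbert--Schmidt norm tends to zero as $y\to\infty$, by dominated convergence. Since $\Pi_k(\rho-1)=0$ at $y=0$, the operators $\mathcal F^{-1}W^+_\sigma(0,0)-1$ and $\mathcal F^{-1}W_\sigma^-(0,T)-1$ are Volterra operators which preserve each space $L^2(-c,c)$.

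\emph{Steps 1 and 2.} Step 1 is Proposition \ref{direct}. By the global relation, the restrictions of $\mu^-$ solve step 2. Let $\nu$ be the difference of two solutions. At $(y,t)=(0,T)$ its frequencies lie in $I_k$, so there $e^{ik_Rx}\nu=W^-_{k_I}(0,T)f$ for some $f\in L^2(-|k_R|,|k_R|)$. Uniqueness for the two evolution equations gives, along $y=0$ and then along $t=0$,
\[
\nu=\int e^{\theta(p+ik_I)-\theta(k)}\mu^-(p+ik_I)\tilde f(p)\,dp,
\]
where $\tilde f$ is $f$ times a nonvanishing continuous function. At $t=0$ the exponential has modulus $e^{(k_R^2-p^2)y}\ge1$. Since $W^-_{k_I}(y,0)\to\mathcal F$, we have $\|\nu(y)\|_{L^2}\ge\|\tilde f\|_{L^2}$ for large $y$. But $\nu\in Y^0$, so $\tilde f=0$.

\emph{The d-bar derivative.} For $k_I>0$ we have $\gamma=b[q_0]$. For $k_I<0$, split $\mu^-=1+(\mu^--1)$ in \eqref{GR2}. This shows that, for almost every $l$, both sides are continuous in $k$ on $\{k\in\C^-:l(l+2k_R)\le0\}$. So we may put $k_R=-l/2$, which gives $\gamma\,E|_{x=y=0,\,t=T}=b[q_T]$. This proves the bound and the symmetry for $\gamma$. It also proves \eqref{dbar} on the half-line where $\mu^\pm$ was first defined.

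To propagate \eqref{dbar} for $\psi=e^\theta\mu^+$, take $\zeta\in C_c^\infty(\{0<k_I<\beta\})$ and put
\[
\Phi=\iint\big(\psi(k)\,\db\zeta+\zeta\gamma\,\psi(-\bar k)\big)\,dA,\qquad \varrho=(1+e^{-\beta x})^{-2}.
\]
Then $\Phi=0$ at $t=0$, $A\Phi=0$ on $y=0$, $L\Phi=0$ at $t=T$, and $\varrho^{1/2}\Phi\in H^m$. On $y=0$, since $\varrho'\ge0$,
\[
\frac d{dt}\int\varrho|\Phi|^2=-12\int\varrho'|\Phi_x|^2+\int(4\varrho'''+6g\varrho'-6w\varrho)|\Phi|^2\le C\int\varrho|\Phi|^2 .
\]
The analogous inequality holds for the heat equation. Hence $\Phi=0$ on $\R\times\Gamma$. The case of $\mu^-$ is symmetric.

\emph{The jump.} Write $W^\pm=W_0^\pm$, and let $\Sigma$ be multiplication by $e^{-p^2y+4ip^3t}$. Let $\mathcal U(y,t)$ be the propagator in $L^2$ of the equations $L\psi=0$, $A\psi=0$ along $\Gamma$, starting from $(0,0)$. Then
\[
W^\pm(y,t)\Sigma=\mathcal U(y,t)W^\pm(0,0).
\]
The operator $\mathcal U(0,t)$ is invertible, so $W^+(0,0)$ and $W^-(0,0)$ are both invertible. The operator $\mathcal U(y,t)$ has dense range, by backward uniqueness for the adjoint heat equation, whose potential is bounded. Thus $W^\pm(y,t)$ has dense range. It is Fredholm of index zero, so
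\begin{equation}\label{complete}
W^\pm(y,t)\ \text{is invertible for all }(y,t)\in\Gamma .
\end{equation}
The Hilbert--Schmidt operators $J=1-(W^+)^{-1}W^-$ satisfy $J(y,t)\Sigma=\Sigma J(0,0)$. Define $\chi$ by $(J(0,0)f)(p)=\int\chi(k,p)f(k)\,dk$. Then $J(y,t)$ has the kernel
\[
\chi(k,p)\,e^{-(p^2-k^2)y+4i(p^3-k^3)t}.
\]
This kernel tends to zero in $L^2(\R^2)$ as $y\to\infty$, so $\chi=0$ for $|p|<|k|$. The identity $W^+-W^-=W^+J$ is \eqref{jump}.

Write $W^+(0,0)=\mathcal F(1-R)$, where $R$ is the Volterra operator with kernel $r^+$. At $(0,0)$ the same identity reads
\[
\big((1-R)\chi(k,\cdot)\big)(s)=\tfrac1{2\pi}(\mu^+-\mu^-)^\wedge(s-k).
\]
For $|s|>|k|$ this is \eqref{volt}, which is uniquely solvable because it is a Volterra equation. The repeated commutators of $R$ with multiplication by $s$ have the square integrable kernels $(s-p)^jr^+(p,s)$. Hence those of $(1-R)^{-1}$ are bounded, and Proposition \ref{large} gives the estimate in \eqref{chibound}. In particular both sides of \eqref{jump} are continuous in $x$. The symmetry of $\chi$ follows from uniqueness.
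\end{proof}

\subsection{The inverse problem}\label{secinv}

Let $X=L^4(\C)\oplus L^2(\R)$. The components of $M=(M_0,M_1)\in X$ will be a function of $k$ and its boundary value from above. We identify $f=(f_0,f_1)\in X'=L^{4/3}(\C)\oplus L^2(\R)$ with the measure $f_0\,dA+f_1\,dk$. We write $\jb{f,M}$ for the bilinear pairing and a superscript $\top$ for the transpose. Let $\cC f$ consist of the Cauchy transform $\frac1{\pi k}*f$ and its boundary value from above.

The operator $\cC:X'\to X$ is bounded. Its four blocks are controlled by the Hardy--Littlewood--Sobolev inequality, by \eqref{hardy} with $\Lambda(s)=s$, by the transpose of that estimate, and by Plancherel's theorem. By Liouville's theorem, a function in $L^4(\C)$ whose d-bar derivative is $f\in X'$ equals $\frac1{\pi k}*f$.

For $z=(x,y,t)\in\overline\Omega$ let $\cT_z=\cT^\gamma_z+\cT_z^\chi$, where
\[
\cT_z^\gamma M=\big(\gamma E\,M_0(-\bar k),\,0\big),\qquad
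\cT^\chi_zM=\Big(0,\ \frac i2\int\chi(k,p)e^{\theta(p)-\theta(k)}M_1(p)\,dp\Big).
\]
Relations \eqref{dbar} and \eqref{jump} together say that $\db\mu=\cT_z\mu$ on $\C$. The equation of the inverse problem in \cite{MF} is
\begin{equation}\label{inv}
\mu=1+\cC\cT_z\mu,\qquad \mu-1\in X .
\end{equation}
By \eqref{bbound}, \eqref{chibound} and H\"older's inequality,
\begin{equation}\label{Lp}
\jb{k_R}^m\gamma\in L^{4/3}(\C)\cap L^2(\C),\qquad \jb{p-k}^m\chi\in L^{4/3}(\R^2)\cap L^2(\R^2).
\end{equation}
Hence $\cT_z:X\to X'$, $\cT_z1\in X'$ and $\cT_z^\top1\in X'$ are bounded and norm continuous on $\overline\Omega$, with all their $x$-derivatives.

The operator $\cT_z^\chi$ is Hilbert--Schmidt. The map $f\mapsto\cC(\gamma f,0)$ is compact from $L^4$ to $X$: for bounded $\gamma$ of compact support this follows from the Arzel\`a--Ascoli theorem, and in general by approximation in $L^2$. So $\cC\cT_z$ is compact. We call $z$ \emph{regular} if $1-\cC\cT_z$ is invertible. The regular points form a relatively open set $\mathcal O\subset\overline\Omega$.

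\begin{prop}\label{bdry}
(a) For some $R_0$, all points with $|x|+y\ge R_0$ are regular, and the inverses there are uniformly bounded.

(b) All points of $\R\times\Gamma$ are regular, and there the solution of \eqref{inv} is given by $\mu^\pm$.
\end{prop}

\begin{proof}
(a) Otherwise there are unit vectors $M^n\in X$ and points $z_n$ with $|x_n|+y_n\to\infty$ and $(1-\cC\cT_{z_n})M^n\to0$. We pass to subsequences freely. The kernels $\chi e^{\theta(p)-\theta(k)}$ at $(0,y_n,t_n)$ converge in $L^2$ to the kernel of a Volterra operator $\mathcal X$. Either $y_n\to\infty$ and $\mathcal X=0$, or $x_n\to\pm\infty$. Let $N_n=e^{ikx_n}M^n_1$; we may assume that $\mathcal XN_n\to f$ in $L^2$.

Up to $o(1)$, $\cC\cT^\chi_{z_n}M^n$ is the Cauchy integral of $e^{-ikx_n}f$. Suppose that $x_n\to\pm\infty$ and that the Fourier transform of $f$ has compact support. Then $e^{-ikx_n}f$ eventually belongs to the Hardy space of $\C^\mp$, and its Cauchy integral tends to zero in $L^4(\C)$, by \eqref{hardy} with $\beta\to\infty$. By density, in all cases
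\[
\cC\cT_{z_n}^\chi M^n=(0,\ \iota\,e^{-ikx_n}f)+o(1),
\]
where $\iota=1$ if $x_n\to-\infty$ and $\iota=0$ otherwise.

The sequence $\cC\cT^\gamma_{z_n}M^n$ is precompact, and therefore so is $M^n_0$. By the Riemann--Lebesgue lemma in the variables $(k_R,k_Rk_I)$, $E$ tends weak-$*$ to zero along $z_n$. Compactness now gives $\cC\cT^\gamma_{z_n}M^n\to0$. Hence $M_0^n\to0$ and $(1-\iota\mathcal X)N_n\to0$. Since $\mathcal X$ is Volterra, $M^n\to0$, a contradiction.

(b) By Propositions \ref{large} and \ref{spec}, $\mu^\pm$ solves \eqref{inv}. It remains to show that the closed range of $1-\cC\cT_z$ is all of $X$ at $z=(x_0,y,t)$, $(y,t)\in\Gamma$. For $\varphi\in C_c^\infty(\R)$, the functions
\[
N^\pm(k)=\int\varphi(x)e^{ik(x-x_0)}\mu^\pm(x,y,t,k)\,dx
\]
satisfy \eqref{dbar} and \eqref{jump} at $z$.

If $\varphi$ is supported in $x>x_0$, then $N^+=O(\jb k^{-1})$ on $\C^+$. For $M=(N^+\mathbf 1_{\C^+},N^+|_\R)\in X$ we have
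\[
\db M_0=\cT^\gamma_zM+(0,\tfrac i2N^+)=\cT_zM+(0,\tfrac i2N^-).
\]
If $\varphi$ is supported in $x<x_0$, then $M=(-N^-\mathbf 1_{\C^-},0)$ belongs to $X$ and again $\db M_0=\cT_zM+(0,\frac i2N^-)$. In both cases
\[
(1-\cC\cT_z)M=\cC(0,\tfrac i2N^-),\qquad N^-|_\R=e^{-ikx_0}(W^-)^\top\varphi .
\]
By \eqref{complete}, the range therefore contains $\cC(0,f)$ for every $f\in L^2(\R)$. It thus contains the range of $\cC\cT_z^\chi$, and hence that of $1-\cC\cT^\gamma_z$.

The last operator is invertible by the standard vanishing lemma, whose proof we recall (cf.\ \cite{NRT}). An element $M$ of its kernel is determined by $M_0$. By the symmetry of $\gamma$ we may assume $M_0(-\bar k)=\overline{M_0(k)}$. Then $\db M_0=(\beta_1+\beta_2)M_0$, with $\beta_1$ bounded and compactly supported and $\|\beta_2\|_{L^2}$ as small as we wish. The function $\tilde M=M_0\exp(-\frac1{\pi k}*\beta_1)$ satisfies $\db\tilde M=\beta_2\tilde M$. So $\|\tilde M\|_{L^4}\le C\|\beta_2\|_{L^2}\|\tilde M\|_{L^4}$, and $\tilde M=0$.
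\end{proof}

On $\mathcal O$, let $\mu$ solve \eqref{inv} and let $\mu^*\in1+X$ solve $\mu^*=1+\cC^\top\cT_z^\top\mu^*$. The latter equation is uniquely solvable because $1-\cT_z\cC$ is invertible together with $1-\cC\cT_z$. Here $-\cC^\top$ is the Cauchy transform with its boundary value from below. By \eqref{chibound} and uniqueness, $\mu(-\bar k)=\overline{\mu(k)}$, and likewise for $\mu^*$. Define
\begin{equation}\label{qdef}
q=-\frac{2i}\pi\,\partial_x\jb{\cT_z\mu,1}:=q^{\rm lin}-\frac{2i}\pi\,\partial_x\jb{\cT_z^\top1,\mu-1}.
\end{equation}
This is the integral representation of \cite[Remark 3.1]{MF}. The term $q^{\rm lin}=-\frac{2i}\pi\partial_x\jb{\cT_z1,1}$ is a sum of two integrals $I[c]$, with $c$ a constant multiple of $l\gamma$ or $l\chi$. By \eqref{HY} and \eqref{Lp} it is well defined, and
\begin{equation}\label{qlin}
\partial_x^jq^{\rm lin}\in C([0,T];L^4_{x,y})\cap C\big([0,\infty)_y;L^2(\R\times(0,T))\big).
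\end{equation}
The other term is continuous on $\mathcal O$ with all its $x$-derivatives. The same is true, for compactly supported $f,f'\in X'$, of
\[
\psi_f=\jb{e^\theta f,\mu},\qquad \psi^*_{f'}=\jb{e^{-\theta}f',\mu^*},\qquad \Xi=\jb{e^\theta f,(1-\cC\cT_z)^{-1}\cC(e^{-\theta}f')} .
\]

The next proposition rests on the dressing argument of \cite{ZM}. The formula for $\partial_x\Xi$ is the defining property of the Cauchy--Baker--Akhiezer, or Cauchy--Jost, kernel \cite{GO,BPP}.

\begin{prop}\label{dress}
The function $q$ is real and satisfies $Pq+3(q^2)_{xx}=0$ in the interior of $\mathcal O$. For every fixed $t$ we have, on $\mathcal O$,
\begin{equation}\label{three}
\partial_y\psi_f=(\partial_x^2+q)\psi_f,\qquad -\partial_y\psi^*_{f'}=(\partial_x^2+q)\psi_{f'}^*,\qquad \partial_x\Xi=\frac i\pi\,\psi_f\psi^*_{f'} .
\end{equation}
If $\mathcal K\subset\mathcal O$ is compact, $\kappa$ is large, and $f$ is the indicator of a sufficiently small disc centred at $i\kappa$, then $\psi_f>0$ and $\psi^*_f>0$ on $\mathcal K$.
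\end{prop}

\begin{proof}
First truncate $\gamma$ to $|k|\le n$ and $\chi$ to $|p|\le n$. On a compact subset of $\mathcal O$ the truncated problem is uniquely solvable for large $n$. Its solution is smooth in $z$ and holomorphic near $k=\infty$. With $\lambda=ik$,
\[
\mu=1+c_1/\lambda+c_2/\lambda^2+\cdots,\qquad u:=-2c_1=-\frac{2i}\pi\jb{\cT\mu,1}.
\]
The function $u$ is real by the symmetry of $\mu$.

Consider functions of the form (polynomial in $k$)$\,+\,\cC f$, with $f\in X'$ compactly supported. This class is invariant under multiplication by $k$. Since $\cT_z=e^{-\theta}\cT_0e^\theta$, the solutions of $\db M=\cT_zM$ in this class are preserved by $\partial_x+ik$, $L_k$ and $A_k$. A solution whose polynomial part is zero vanishes.

With $q=u_x$, the polynomial part of $L_k\mu$ is $-2c_{1x}-q=0$. So $L_k\mu=0$, and in particular $2c_{2x}=c_{1y}-c_{1xx}-qc_1$. By \eqref{expand}, with $q,u_y$ in place of $g,w$, the polynomial part of $A_k\mu$ then vanishes too. Hence
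\begin{equation}\label{trunc}
L\psi_f=A\psi_f=0,\qquad Pu+6qq_x=[L,A]=0\qquad\text{for the truncated data.}
\end{equation}

The equations for $\mu$ and $\mu^*$ give $\jb{\cT\mu,1}=\jb{\cT^\top\mu^*,1}$. So $\mu^*=1-c_1/\lambda+\cdots$, and the same argument gives the adjoint heat equation.

Next let $N=(1-\cC\cT)^{-1}\cC(e^{-\theta}f')$, so that $\db N=e^{-\theta}f'+\cT N$. Then $(\partial_x+ik)N$ solves $\db M=\cT M$, and its polynomial part is the constant
\[
\frac i\pi\jb{e^{-\theta}f'+\cT N,1}=\frac i\pi\jb{e^{-\theta}f'+\cT N,\ \mu^*-\cC^\top\cT^\top\mu^*}=\frac i\pi\psi^*_{f'} .
\]
Thus $(\partial_x+ik)N=\frac i\pi\psi^*_{f'}\,\mu$, which gives the formula for $\partial_x\Xi$.

As $n\to\infty$, $q^{\rm lin}$ converges in the spaces \eqref{qlin}. The remaining term of \eqref{qdef} and the functions $\psi_f,\psi^*_{f'},\Xi$ converge locally uniformly with their $x$-derivatives. This proves the equations for the original data.

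On the disc $\mathcal B=\{|k-i\kappa|<1\}$ we have $\db\mu=\beta\mu$ with $|\beta|\le|\gamma|$. By \eqref{bbound}, the function $s=\frac1{\pi k}*(\beta\mathbf 1_{\mathcal B})$ satisfies
\[
|s(k)|\le\frac C\kappa\int_{-1}^1a(\tau)\log\big(2+|\tau-k_R|^{-1}\big)d\tau\le\frac C\kappa .
\]
Since $e^{-s}\mu$ is holomorphic in $\mathcal B$, we get $|\mu-1|\le C(\|\mu-1\|_{L^4(\mathcal B)}+\kappa^{-1})$ for $|k-i\kappa|<\frac12$. As $\kappa\to\infty$ this tends to zero uniformly on $\mathcal K$, because $\{\mu(z)-1:z\in\mathcal K\}$ is compact in $X$. The same holds for $\mu^*$. Finally, $e^{\theta(i\kappa)}>0$, and $\psi_f,\psi_f^*$ are real by symmetry. Hence they are positive if the disc is small.
\end{proof}

\begin{prop}[The vanishing lemma]\label{vanish}
Every point of $\overline\Omega$ is regular, and $(1-\cC\cT_z)^{-1}$ is bounded uniformly on $\overline\Omega$.
\end{prop}

\begin{proof}
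Let $Q=[-R_0,R_0]\times[0,R_0]$. By Proposition \ref{bdry}, the set $\overline\Omega\setminus\mathcal O$ is compact, lies in $Q\times[0,T]$, and meets neither $\partial Q\times[0,T]$ nor $t=0$. Suppose that it is nonempty, and let $z_*=(x_*,y_*,t_*)$ be a point of it with least time $t_*>0$.

Choose $\Psi=\psi_{f_0}$ and $\Psi^*=\psi^*_{f_0}$ positive on $\partial Q\times[0,T]$. Fix compactly supported $f,f'\in X'$. On $\partial Q\times[0,T]$ we have
\begin{equation}\label{dom}
|\psi_f|\le C\Psi,\qquad |\psi^*_{f'}|\le C\Psi^* .
\end{equation}
For $t<t_*$ these inequalities hold throughout $Q$, with the same constant. Indeed, for real $\alpha$ the function $Z=\mathrm{Re}(e^{i\alpha}\psi_f)-C\Psi$ solves the heat equation, because $q$ is real. Its positive part vanishes on $\partial Q$ and satisfies
\[
\frac d{dy}\int_{-R_0}^{R_0} Z_+^2\,dx\le2\|q(y)\|_{L^\infty(-R_0,R_0)}\int_{-R_0}^{R_0} Z_+^2\,dx .
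\]
The coefficient is integrable in $y$ by \eqref{qlin}, so $Z_+=0$. For $\psi^*_{f'}$ we argue downwards from $y=R_0$.

By \eqref{three}, $(\Psi\Psi^*)_y=(\Psi_x\Psi^*-\Psi\Psi_x^*)_x$. So $\int_{-R_0}^{R_0}\Psi\Psi^*dx$, at any height $y$, is determined by the values of $\Psi,\Psi^*$ and their $x$-derivatives on $\partial Q$. It is therefore bounded uniformly for $t<t_*$. From \eqref{three} and \eqref{dom},
\begin{equation}\label{Xibound}
|\Xi(x,y,t)|\le|\Xi(R_0,y,t)|+C\int_{-R_0}^{R_0}\Psi\Psi^*\,dx\le C\qquad\text{on }Q\times[0,t_*).
\end{equation}

Let $z_n=(x_*,y_*,t_n)$ with $t_n\uparrow t_*$, and put $K_n=\cC\cT_{z_n}$ and $\mathcal R_n=(1-K_n)^{-1}$. Since $z_*$ is not regular, $\|\mathcal R_n\|\to\infty$. Compactly supported elements are dense in $X'$, and $e^{\pm\theta}$ converges locally uniformly in $k$ along $z_n$. So by \eqref{Xibound} the bounded sequence $\mathcal R_n\cC/\|\mathcal R_n\|$ tends to zero in the weak operator topology. Now
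\[
\mathcal R_n=1+K_n+K_n^2+K_n(\mathcal R_n\cC)(\cT_{z_n}K_n),
\]
and $K_n$ and $\cT_{z_n}K_n$ converge in norm to compact operators. Hence $\mathcal R_n/\|\mathcal R_n\|\to0$ in norm, which is impossible. The uniform bound follows from continuity and Proposition \ref{bdry}(a).
\end{proof}

\begin{remark}
The bounds and symmetries of the spectral functions do not by themselves imply the vanishing lemma. Take $\gamma=0$, and let $\chi$ be a real constant $c$ on $\mathcal D=\{|k|<1,\ 2<|p|<3\}$ and zero elsewhere. At $y=t=0$ the operator $\cC\cT_z$ has rank one, with eigenvalue
\[
-\frac c{2\pi}\iint_{\mathcal D}\frac{\sin((p-k)x)}{p-k}\,dk\,dp .
\]
For small $x\ne0$ this equals $1$ for a suitable $c$.
\end{remark}

\subsection{An integral representation for $q(x,y,t)$}

\begin{theorem}\label{main}
Let $q_0,q_T,g,h$ be data in the sense of Section 1, of any size. There exists a solution of KPII in $\Omega$ attaining these data if and only if the global relation \eqref{GR} holds. In this case:
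\begin{itemize}
\item[(a)] the equations of Section \ref{secspec}, which define $\gamma$ and $\chi$ from $q_0,g,h$, have unique solutions;
\item[(b)] equation \eqref{inv} has a unique solution for every $(x,y,t)\in\overline\Omega$;
\item[(c)] the solution of KPII is unique and is given by \eqref{qdef};
\item[(d)] any other data which satisfy the global relation, and have the same $q_0$ and either the same $g$ or the same $h$, coincide with the given data.
\end{itemize}
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{nec}. Assume \eqref{GR}. Parts (a) and (b) are Propositions \ref{spec} and \ref{vanish}. Thus \eqref{qdef} defines a real function $q$ on $\overline\Omega$ with $Pq+3(q^2)_{xx}=0$. We show that it is a solution attaining the data. Parts (c) and (d) then follow from Proposition \ref{reg}(a).

\underline{Initial and final values.} By Proposition \ref{bdry}(b), at $t=0$ each $\psi_f$ solves the heat equation with potential $q_0$. By \eqref{three} it also solves it with potential $q|_{t=0}$. Since $\psi_f$ can be chosen positive on any compact set, $q|_{t=0}=q_0$. In the same way $q|_{t=T}=q_T$.

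\underline{Boundary values.} On a compact subset of $\overline\Omega$ choose $\psi=\psi_f>0$. For the truncated data, \eqref{trunc} gives
\begin{equation}\label{uy}
3u_y=-\partial_t\log\psi-\frac{4\psi_{xxx}+6q\psi_x}\psi-3q_x .
\end{equation}
By the convergence in \eqref{qlin}, the right side converges as a distribution in $(x,t)$, locally uniformly in $y\ge0$. Call the limit $3\tilde w$. It does not depend on $f$, and $q_y=\tilde w_x$. In particular $q$ is $C^1$ in $y\ge0$ with values in distributions.

On $y=0$, Proposition \ref{bdry}(b) shows that \eqref{uy} also holds with $g,w$ in place of $q,u_y$. Subtracting,
\[
2(q-g)\frac{\psi_x}\psi+(q-g)_x+\tilde w-w=0\qquad\text{on }y=0 .
\]
Take for $f$ small discs centred at $i\kappa$ and at $2i\kappa$, with $\kappa$ large. By Proposition \ref{large}, the two values of $\psi_x/\psi$ are close to $-\kappa$ and $-2\kappa$. Hence $q=g$ on $y=0$. It follows that $\tilde w=w$ and $q_y=h$ there.

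\underline{Decay and regularity.} By Proposition \ref{reg}(b), it remains to bound $\partial_x^jq$ in $L^4_{x,y}$, uniformly in $t$. Differentiating $(1-\cC\cT_z)(\mu-1)=\cC\cT_z1$ and using Proposition \ref{vanish}, we find
\[
|\partial_x^j(q-q^{\rm lin})|\le C\sum_{i\le j+1}\|\partial_x^i(\mu-1)\|_X\le C\sum_{i\le j+1}\|\cC\,\partial_x^i\cT_z1\|_X .
\]
We estimate the two parts of $\cT_z$ separately.

For $|p|=|k|+s$ with $s>0$ we have $p^2-k^2\ge2|k|s$. So by \eqref{hardy} and \eqref{chibound}, the value of $\partial_x^i\cT^\chi_z1$ at $k\in\R$ has $L^4_{x,y}$ norm at most $C|k|^{-1/4}\jb k^{-1}$. This is square integrable in $k$. Minkowski's inequality gives $\|\partial_x^i\cT_z^\chi1\|_{X'}\in L^4_{x,y}$.

By \eqref{HY} and \eqref{bbound}, the value of $\cC\partial_x^i\cT_z^\gamma1$ at $k$ has $L^4_{x,y}$ norm at most $C\,\Theta(k)^{3/4}$, where
\[
\Theta=|k|^{-4/3}*\big(\tilde a(k_R)\jb{k_I}^{-1}\big),\qquad \tilde a(s)=(|s|^ia(s))^{4/3}\in L^{3/2}(\R).
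\]
The Hardy--Littlewood--Sobolev inequality gives $\Theta\in L^3(\C)$. Young's inequality in $k_R$ gives
\[
\|\Theta\|_{L^{3/2}(\R)}\le C\int\jb\tau^{-1}|\tau|^{-1/3}d\tau<\infty .
\]
Thus $\Theta^{3/4}$ belongs to $L^4(\C)$ and to $L^2(\R)$. By Fubini's theorem and Minkowski's inequality, $\|\cC\partial_x^i\cT^\gamma_z1\|_X\in L^4_{x,y}$. All these bounds are independent of $t$.
\end{proof}

\begin{remark}
The global relation is satisfied by arbitrarily large data. Let $u_0=\varphi_x$, with $\varphi$ any real Schwartz function on $\R^2$. By \cite{B}, KPII on the plane has a global solution $q$ with $q(0)=\partial_xu_0$, continuous in every $H^m(\R^2)$. The function $u=S(t)u_0-3\int_0^tS(t-\tau)q^2d\tau$ satisfies $u_x=q$. From this formula and the equation, $u$, $q_t$, $u_t$ and $\partial_x^{-1}u_{yy}$ are in turn continuous in $H^m(\R^2)$.

For $|l|,|\eta|\le1$, an integration by parts in $\tau$ bounds the two-dimensional Fourier transform of $\partial_x^{-1}u_y$ by $C+C\min(|\eta/l|,|\eta|^{-1})$, which is square integrable. So $\partial_x^{-1}u_y$ is bounded in $H^m(\R^2)$ on $[0,T]$. The energy estimate with bounded approximations of the weight $\jb y$ then bounds $\jb yu$ in $H^m(\R^2)$. Hence the restriction of $q$ to $\Omega$ is a solution whose traces are data, and Proposition \ref{nec} applies.
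\end{remark}

\section{Conclusion}

For real data in our classes, the global relation is the only hypothesis that the d-bar formalism of \cite{MF} needs, and it is also necessary. Reality enters through the superharmonicity of $\log\Delta$ in the direct problem, and through the theory of generalised analytic functions and the maximum principle in the inverse problem.

We have not treated the following questions.
\begin{enumerate}
\item Theorem \ref{main}(d) shows that the global relation determines the unknown boundary value. It gives no formula for it, so the effective elimination sought in open problem 1 of \cite{MF} is not achieved here.
\item As in \cite{MF}, the global relation involves the final value $q_T$, although the spectral functions do not. It would be useful to replace the existence of $q_T$ by a growth condition on $\mu^+(x,0,T,k)$ alone.
\item The bound in Proposition \ref{vanish} is not shown to be uniform in $T$. Such a bound would be a natural first step towards the large $t$ asymptotics.
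\end{enumerate}

\end{document}
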